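\documentclass[10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Lalg}{\mathfrak{L}}
\newcommand{\Lbal}{L_p^{\rm bal}}
\newcommand{\ead}{e_{\rm ad}}
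\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\KS}{KS}

\begin{document}

\title{The rank one Elliptic Stark Conjecture over biquadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the rank one Elliptic Stark Conjecture of Dall'Ava and Horawa for weight one theta series of two distinct imaginary quadratic fields, at primes that split in both. It expresses the balanced triple product $p$-adic $L$-function at the weights $(2,1,1)$ through a point on an elliptic curve and two Stark units. There is no condition on the conductors away from $p$, and apart from explicit Euler factors the constant in the formula does not depend on $p$. We deduce that this $p$-adic $L$-value is non-zero exactly when the Hasse--Weil--Artin $L$-function has a simple zero.
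\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve without complex multiplication, and let $f$ be its newform. Let $K_1\neq K_2$ be imaginary quadratic fields, put $K=K_1K_2$, and let $F$ be the real quadratic subfield of $K$. For $i\in\{1,2\}$ let $\psi_i$ be a Hecke character of $K_i$ of finite order, and let $\varrho_i=\Ind_{K_i}^\Q\psi_i$. We suppose that $\det\varrho_1\cdot\det\varrho_2=1$, and study the twist of $E$ by the self-dual Artin representation
\[
\varrho=\varrho_1\otimes\varrho_2=\Ind_K^\Q\chi,\qquad
\chi=(\psi_1\circ N_{K/K_1})\,(\psi_2\circ N_{K/K_2}).
\]
Put $\xi_i=\psi_i/\psi_i^c$, where $c$ is complex conjugation. Let $H$ be the field cut out by $\varrho_1\oplus\varrho_2$, and let $L\subset\C$ be any number field containing the values of $\psi_1$ and $\psi_2$.

Fix a prime $p\geq5$ and an isomorphism $\C\simeq\C_p$. This determines a prime $\pp_i$ of $K_i$ above $p$. The following hypotheses are in force in the whole paper:
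\begin{itemize}
\item the functional equation of $L(E,\varrho,s)$ has sign $-1$;
\item $p$ splits completely in $K$, both $\varrho_i$ are unramified at $p$, and $E$ has good ordinary reduction at $p$;
\item for each $i$, the Frobenius eigenvalues $\alpha_i=\psi_i(\bar\pp_i)$ and $\beta_i=\psi_i(\pp_i)$ are distinct.
\end{itemize}
Replacing $\psi_i$ by $\psi_i^c$ interchanges $\alpha_i$ and $\beta_i$, so all four choices of $p$-stabilisations are covered.

The stabilisation of the weight one form $\theta(\psi_i)$ with $U_p$-eigenvalue $\alpha_i$ lies in a CM Hida family. For $m\geq0$ divisible by a suitable integer $M$, let $g_{i,m}$ be the newform of weight $m+1$ in this family (see \S\ref{ss:hecke}). Let $\alpha_{i,m},\beta_{i,m}$ be the roots of its Hecke polynomial at $p$, and $\alpha,\beta$ those of $f$, with $\alpha_{i,m}$ and $\alpha$ the $U_p$-eigenvalues of the ordinary stabilisations. For $m>0$ the weights $(2,m+1,m+1)$ are balanced, and the normalised central value is
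\begin{equation}\label{eq:Lalg}
\Lalg(m)=\cE_p(m)\cdot\frac{\Lambda(m)}{\Lambda(\Ad f)\,\Lambda(\Ad g_{1,m})\,\Lambda(\Ad g_{2,m})}.
\end{equation}
Here, for a newform $g$ of weight $k$,
\begin{align*}
\Lambda(m)&=\Gamma_\C(m+1)\Gamma_\C(m)\Gamma_\C(1)^2\,L(f\times g_{1,m}\times g_{2,m},m+1),\\
\Lambda(\Ad g)&=\Gamma_\C(k)\Gamma_\R(2)\,L(\Ad g,1).
\end{align*}
The modified Euler factor is the one in \cite[\S\S1.3--1.4]{Hsieh}, namely
\[
\cE_p(m)=\frac{e(m)^2\,e'(m)^2}{\ead(\alpha,\beta)\,\ead(\alpha_{1,m},\beta_{1,m})\,\ead(\alpha_{2,m},\beta_{2,m})},
\qquad \ead(a,b)=\Bigl(1-\frac ba\Bigr)\Bigl(1-\frac b{pa}\Bigr),
\]
\[
e(m)=\Bigl(1-\frac{\alpha\beta_{1,m}\beta_{2,m}}{p^{m+1}}\Bigr)\Bigl(1-\frac{\beta\beta_{1,m}\beta_{2,m}}{p^{m+1}}\Bigr),\qquad
e'(m)=\Bigl(1-\frac{\beta\alpha_{1,m}\beta_{2,m}}{p^{m+1}}\Bigr)\Bigl(1-\frac{\beta\beta_{1,m}\alpha_{2,m}}{p^{m+1}}\Bigr).
\]
The same formulas define a non-zero algebraic number $\cE_p(0)$.

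Under conditions on the conductors, Dall'Ava and Horawa \cite{DH} construct a balanced $p$-adic $L$-function whose domain contains the weights $(2,1,1)$. On the line $(2,m+1,m+1)$ its square interpolates the numbers $\Lalg(m)$, up to local factors at the bad primes. Our first result interpolates these numbers for arbitrary conductors.

\begin{thmintro}[Theorem \ref{thm:factor}]\label{thmA}
After replacing $M$ by a multiple, there is a unique locally analytic function $\Lbal$ on $M\Z_p$ such that $\Lbal(m)=\Lalg(m)$ for all positive $m\in M\Z$. It factors as
\[
\Lbal(m)=r\,\gamma^m\cdot\frac{e'(m)^2}{\ead(\alpha,\beta)}\cdot\frac{\cW(m)}{\cK_1(m)\,\cK_2(m)},
\]
where $r\in\Q^\times$, $\gamma$ is a $p$-adic unit, $\cW$ is the $p$-adic $L$-function of Liu--Zhang--Zhang for $E$ and $K/F$, and $\cK_i$ is Katz's $p$-adic $L$-function for $K_i$.
\end{thmintro}

The point $m=0$ is outside the range of interpolation. Dall'Ava and Horawa conjecture that, in rank one, their function takes at this point the value
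\[
\frac{\log_E(P)}{\log_p(u_1)^{1/2}\,\log_p(u_2)^{1/2}}
\]
up to a non-zero algebraic factor. Here $P$ is a Stark point in the $\varrho$-part of $E(H)$, and $u_i$ is a Stark unit in the $\Ad\varrho_i$-part of $\cO_H^\times$. In our setting the relevant components are
\[
P\in(E(H)\otimes L)^{\chi}\simeq\Hom_{G_\Q}(\varrho,E(H)\otimes L),\qquad u_i\in(\cO_H^\times\otimes L)^{\xi_i},
\]
where a superscript denotes the eigenspace for $G_K$ or $G_{K_i}$. The geometric Frobenius at $p$ acts on them by $\alpha_1\alpha_2$ and $\alpha_i/\beta_i$. Since $\xi_i\neq1$, the space of units is a line, and we fix a generator $u_i$. The maps $\log_p$ and $\log_E$ are the $L$-linear extensions of the $p$-adic logarithm and of the logarithm attached to a N\'eron differential $\omega_E$. Our main result is the following.

\begin{thmintro}[Theorem \ref{thm:stark}]\label{thmB}
If $\operatorname{ord}_{s=1}L(E,\varrho,s)>1$, then $\Lbal(0)=0$. If $\operatorname{ord}_{s=1}L(E,\varrho,s)=1$, then $(E(H)\otimes L)^\chi$ is a line, and for any generator $P$
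\[
\Lbal(0)=C\cdot\cE_p(0)\cdot\frac{\log_E(P)^2}{\log_p(u_1)\,\log_p(u_2)},
\]
with a constant $C\in L^\times$ that depends neither on $p$ nor on the isomorphism $\C\simeq\C_p$.
\end{thmintro}

Corollary \ref{cor:sqrt} restates this for square-root $p$-adic $L$-functions. We also get a criterion for analytic rank one that involves only central values of triple products.

\begin{thmintro}[Theorem \ref{thm:bsd}]\label{thmC}
We have
\[
\Lbal(0)\neq0\quad\Longleftrightarrow\quad\operatorname{ord}_{s=1}L(E,\varrho,s)=1.
\]
In particular, if $\Lbal(0)\neq0$ then $\varrho$ satisfies the rank part of the Birch and Swinnerton-Dyer conjecture for $E$.
\end{thmintro}

\begin{rmk*}
We do not prove the conjecture in general. The method needs both Hida families to have CM, so it says nothing about primes inert in $K_1$ or $K_2$, or about weight one forms without CM. Also, the rank in Theorem \ref{thmB} is the analytic rank; see Remark \ref{rmk:rank} for the algebraic rank.
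\end{rmk*}

\subsection{Relation to previous works}

The original Elliptic Stark Conjecture, due to Darmon, Lauder and Rotger \cite{DLR}, concerns rank two and an unbalanced $p$-adic $L$-function. They prove cases of it for two theta series of one imaginary quadratic field. They factor the $p$-adic $L$-function, and then apply the formula of Bertolini--Darmon--Prasanna \cite{BDP13} and Katz's $p$-adic Kronecker limit formula. We follow this strategy.

Balanced $p$-adic $L$-functions were constructed by Greenberg--Seveso \cite{GS} and Hsieh \cite{Hsieh}. Dall'Ava and Horawa \cite{DH} extended Hsieh's construction to families through weight one forms, stated the rank one conjecture, and proved it for theta series of the same field. When $K_1=K_2$, the representation $\varrho$ is a sum of two dihedral representations, and the points come from Shimura curves over $\Q$. When $K_1\neq K_2$ it is in general irreducible (see \S\ref{ss:example}). We know of no earlier case of either conjecture with $\varrho$ irreducible.

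Do \cite{Do} writes the tensor product of two CM families for distinct fields as an induction from the biquadratic field, and obtains an Euler system from diagonal cycles. He shows that the balanced local condition is relaxed--strict at one prime of $F$ above $p$ and ordinary at the other \cite[\S6.3]{Do}. We use the same induction, and the splitting of the Euler factor into $e(m)$ and $e'(m)$ is the analytic form of that description.

Our points lie on a Shimura curve over $F$, and we reach them through the $p$-adic Waldspurger formula of Liu, Zhang and Zhang \cite{LZZ}. The numerator in Theorem \ref{thmA} then carries a CM period of the quartic field $K$, while the denominator carries periods of two elliptic curves. That these agree up to an algebraic number is an instance of Shimura's period relations \cite{Shimura}. We need the ratio to be a $p$-adic unit, and we prove this in \S\ref{sec:period}. The argument uses Carayol's comparison of quaternionic and unitary curves \cite{Carayol}, and the Kodaira--Spencer map at a point with two nearby CM types, as in Yuan--Zhang \cite{YZ}.

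\section{Preliminaries}

We regard $\overline\Q$ as a subfield of $\C=\C_p$. A \emph{$p$-adic unit} is an element of $\cO_{\C_p}^\times$. Let $\pp$ and $\mathfrak P$ be the induced primes of $F$ and $K$. Hecke characters are characters of ideals, and are matched with Galois characters through the arithmetic Frobenius. All $L$-functions are primitive and have no archimedean factors. We put $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. The discriminant, class number, number of roots of unity and quadratic character of $K_i$ are $D_i$, $h_i$, $w_i$ and $\varepsilon_i$. The quadratic character of $F$ is $\varepsilon_F=\varepsilon_1\varepsilon_2$, and that of $K/F$ is $\eta$.

\subsection{Hecke characters and theta series}\label{ss:hecke}

Let $M$ be a positive multiple of $12(p-1)h_1h_2$. For $m\in M\Z$ define an unramified Hecke character of $K_i$ by
\[
\lambda_{i,m}(\fa)=a^{m/h_i},\qquad\text{where }\fa^{h_i}=(a).
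\]
Then $\lambda_{i,m}((x))=x^m$ and $\lambda_{i,m}(\fa\bar\fa)=N(\fa)^m$. On ideals prime to $p$ it takes values in $1+p\Z_p$. Hence its $p$-adic avatar is defined for all $m\in M\Z_p$ and is analytic in $m$. Put
\[
\psi_{i,m}=\psi_i\lambda_{i,m},\qquad \xi_{i,m}=\psi_{i,m}/\psi_{i,m}^c,\qquad
\chi_m=(\psi_{1,m}\circ N_{K/K_1})(\psi_{2,m}\circ N_{K/K_2})\,N_{K/\Q}^{-m}.
\]
For $m\geq 0$ the theta series $g_{i,m}=\theta(\psi_{i,m})$ is a newform of weight $m+1$, whose level and nebentypus do not depend on $m$. The roots of its Hecke polynomial at $p$ are
\begin{equation}\label{eq:roots}
\alpha_{i,m}=\psi_{i,m}(\bar\pp_i)=\alpha_i\,t_i(m),\qquad
\beta_{i,m}=\psi_{i,m}(\pp_i)=\beta_i\,p^m\,t_i(m)^{-1},
\end{equation}
where $t_i(m)=\lambda_{i,m}(\bar\pp_i)\in1+p\Z_p$ is again analytic on $M\Z_p$.

\begin{lem}\label{lem:chars}
Let $m\in M\Z$ with $m\geq0$.
\begin{enumerate}
\item The character $\chi_m/\chi$ is unramified and sends $(x)$ to $(x/\bar x)^m$. The idele class character attached to $\chi_m$ is trivial on $\mathbf A_F^\times$.
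\item At a finite place of $F$ that does not split in $K$, the local components of $\chi_m$ and $\chi$ are equal.
\item $\chi_m(\mathfrak P)=\chi_m(\bar{\mathfrak P})^{-1}=\beta_{1,m}\beta_{2,m}\,p^{-m}$.
\item $L(f\times g_{1,m}\times g_{2,m},s+m)=L(E/K,\chi_m,s)$ and $L(\Ad g_{i,m},s)=L(\varepsilon_i,s)L(\xi_{i,m},s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau_i$ generate $\Gal(K/K_i)$, so that $c=\tau_1\tau_2$. The first claim in (1) follows from
\[
N_{K/K_1}(x)\,N_{K/K_2}(x)/N_{K/\Q}(x)=x/\bar x.
\]
If $\mathfrak b$ is an ideal of $F$ prime to the conductors and discriminants, then $N_{K/K_i}(\mathfrak b\cO_K)$ is generated by the integer $N\mathfrak b$. The condition on the determinants gives $\chi_m(\mathfrak b\cO_K)=\varepsilon_F(N\mathfrak b)=1$, which proves (1).

If $\mathfrak Q=\bar{\mathfrak Q}$ is a prime of $K$, then $(\chi_m/\chi)(\mathfrak Q)^2=1$ by (1). This value lies in $1+p\Z_p$, so it is $1$. This proves (2). Part (3) holds because $N_{K/K_i}\mathfrak P=\pp_i$. Part (4) is Mackey's formula for the induced representations of the Weil group.
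\end{proof}

\subsection{Katz's $p$-adic $L$-function}\label{ss:katz}

Let $R$ be the integral closure of $\Z_{(p)}$ in $\overline\Q$. It is a B\'ezout domain, it is stable under $c$, and it is contained in $\cO_{\C_p}$. Choose an elliptic curve $\mathsf E_i$ over $R$, with a generator of its invariant differentials, whose period lattice is $\Omega_i\cO_{K_i}$. This determines $\Omega_i\in\C^\times$ up to $R^\times$. The complex conjugate curve is another such choice, so
\begin{equation}\label{eq:conjOmega}
\bar\Omega_i/\Omega_i\in R^\times.
\end{equation}

For $m\in M\Z_p$, let $\cK_i(m)$ be the integral of the avatar of $\xi_{i,m}$ against Katz's two-variable measure, taken with tame level the conductor of $\xi_i$. This is an analytic function of $m$.

\begin{thm}[Katz {\cite{Katz}}]\label{thm:katz}
\begin{enumerate}
\item There is a $p$-adic unit $v_i$ such that, for all positive $m\in M\Z$,
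\[
\cK_i(m)=v_i^m\,\bigl(2\pi/\Omega_i^2\bigr)^m\,(m-1)!\;\ead(\alpha_{i,m},\beta_{i,m})\,L(\xi_{i,m}^{-1},0).
\]
\item There is a non-zero $u_i^{\rm ell}\in(\cO_H^\times\otimes L)^{\xi_i}$, independent of $p$ and of $\C\simeq\C_p$, such that
\[
\cK_i(0)=\ead(\alpha_i,\beta_i)\,\log_p(u_i^{\rm ell}).
\]
\end{enumerate}
\end{thm}

Part (1) is the interpolation formula in infinity type $(m,-m)$; see \cite[Prop.~3.1]{BDP12} and \cite[II.4.14]{dS}. The unit $v_i$ is the square of the $p$-adic period divided by $|D_i|^{1/2}$. The Euler factor is $(1-\xi_{i,m}(\pp_i)/p)(1-\xi_{i,m}^{-1}(\bar\pp_i))$. Part (2) is the $p$-adic Kronecker limit formula \cite[II.5.2]{dS}. There $u_i^{\rm ell}$ is a rational multiple of $\sum_\sigma\xi_i^{-1}(\sigma)\,\sigma(u)$ for an elliptic unit $u$. It is non-zero by the classical limit formula, since $L'(\xi_i^{-1},0)\neq0$.

We will need to know that the logarithms do not vanish. The next lemma is standard; see \cite{BSW} for more general statements.

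\begin{lem}\label{lem:logs}
The maps $\log_p:\cO_H^\times\otimes L\to\C_p$ and $\log_E:E(H)\otimes L\to\C_p$ are injective. In particular $\cK_i(0)\neq0$.
\end{lem}

\begin{proof}
The first assertion is Brumer's theorem \cite{Brumer}. For the second, let $P_1,\dots,P_n$ be a basis of $E(H)$ modulo torsion. Suppose that $\sum a_j\log_E(P_j)=0$ with algebraic $a_j$, not all zero. By the $p$-adic analytic subgroup theorem \cite{Matev,FP}, the point $(P_1,\dots,P_n)$ lies in an algebraic subgroup of $E^n$ whose Lie algebra is contained in the hyperplane $\sum a_jx_j=0$. Since $E$ has no CM, such a subgroup is killed by a non-zero integral linear form. This contradicts the independence of the $P_j$.
\end{proof}

\subsection{Heegner points}\label{ss:heegner}

We use the set-up of \cite[Ch.~1]{YZZ} and \cite[\S1]{LZZ}. Let $\Pi$ be the base change to $F$ of the automorphic representation of $f$. Then $L(E,\varrho,s)=L(s-\frac12,\Pi,\chi)$. For each place $v$ of $F$, let $\mathbb B_v$ be the quaternion algebra with invariant $\epsilon(\frac12,\Pi_v,\chi_v)\eta_v(-1)$. It is ramified at both real places, and split at every place that splits in $K$. Since the global sign is $-1$, the adelic algebra $\mathbb B$ is incoherent.

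Let $X=\varprojlim X_U$ be the tower of Shimura curves over $F$ attached to $\mathbb B$, with Hecke action $t\mapsto T_t$. Its complex points are uniformised by the quaternion algebra $B/F$ that is split at the place $F\subset\R$ and agrees with $\mathbb B$ elsewhere. We write $\fc$ for complex conjugation on $X(\C)$, $\mu=dz\otimes d\bar z/\operatorname{Im}(z)^2$ for the hyperbolic metric, and $dx$ for the Tamagawa measure.

Let $\mathcal M$ be the $\Q$-vector space of modular parametrisations $X\to E$ over $F$, normalised by the Hodge class. Put $\Omega_E=\frac12\int_{E(\C)}|\omega_E\wedge\bar\omega_E|$ and define an invariant pairing on $\mathcal M$ by
\begin{equation}\label{eq:pairing}
(\phi_+,\phi_-)=\frac{\pi}{\Omega_E}\int_{X(\C)}\frac{\phi_+^*\omega_E\otimes\fc^*\phi_-^*\omega_E}{\mu}\,dx.
\end{equation}
This pairing is non-zero and $\Q$-valued. Indeed, $\fc^*\phi_-^*\omega_E=\overline{\phi_-^*\omega_E}$, since $\phi_-$ is defined over $\R$. By Gauss--Bonnet, $\pi\,dx$ is a rational multiple of the hyperbolic area on $X_U(\C)$. Finally, $(\phi_-)_*\phi_+^*$ lies in $\operatorname{End}(E)\otimes\Q=\Q$.

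Fix an embedding $K\subset B$. The points of $X$ fixed by $K^\times$ form two sets $Y^\pm$, according to whether $t\in K^\times$ acts on the tangent space by $(t/\bar t)^{\pm1}$. Let $y=[z_0,1]\in Y^+$, where $z_0$ is a fixed point of $K^\times$, and put $\bar y=\fc(y)\in Y^-$. For $\phi\in\mathcal M\otimes L$ define
\[
P^+(\phi)=\int\phi(T_ty)\otimes\chi(t)^{-1}\,dt,\qquad
P^-(\phi)=\int\phi(T_t\bar y)\otimes\chi(t)\,dt.
\]
The integrals are over $K^\times\widehat F^\times\backslash\widehat K^\times$ with total volume $1$, and they are finite sums. By Shimura's reciprocity law, the Artin symbol of $t$ acts on $Y^\pm$ as $T_t^{\pm1}$, modulo the centre. The centre acts trivially on $\mathcal M$. Therefore
\[
P^+(\phi),\ P^-(\phi)\in(E(H)\otimes L)^\chi.
\]

As in \cite[\S1.4]{LZZ}, give the maximal compact subgroup of $K_v^\times/F_v^\times$ volume $2$ if $v$ is finite and ramified in $K$, and volume $1$ otherwise. On pure tensors put
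\[
Q(\phi_+,\phi_-)=\prod_{v<\infty}\frac{L(1,\eta_v)L(1,\Pi_v,\Ad)}{\zeta_{F_v}(2)L(\frac12,\Pi_v,\chi_v)}
\int_{K_v^\times/F_v^\times}(t\phi_{+,v},\phi_{-,v})_v\,\chi_v(t)^{-1}\,dt.
\]
This is an $L$-valued bilinear form on $\mathcal M\otimes L$. It is non-zero by the theorem of Tunnell and Saito \cite[Thm.~1.3]{YZZ}. We fix $\phi_\pm\in\mathcal M\otimes L$ with $Q(\phi_+,\phi_-)\neq0$, and put $P^\pm=P^\pm(\phi_\pm)$. Nothing in this subsection depends on $p$.

\begin{thm}[Yuan--Zhang--Zhang, Nekov\'a\v r]\label{thm:gzk}
If $L'(E,\varrho,1)=0$, then $P^+=0$. If $L'(E,\varrho,1)\neq0$, then $P^+$ and $P^-$ are both non-zero, the space $(E(H)\otimes L)^\chi$ is a line, and the $\chi$-part of the Tate--Shafarevich group of $E$ over the field cut out by $\chi$ is finite.
\end{thm}

\begin{proof}
By \cite[Thm.~1.2]{YZZ}, for all $\phi,\phi'$ the height pairing of $P^+(\phi)$ with $c(P^-(\phi'))$ is a fixed non-zero multiple of $L'(E,\varrho,1)\,Q(\phi,\phi')$. If the derivative vanishes, take $\phi=\phi_+$ and let $\phi'$ be obtained from it by conjugating the coefficients. Then $P^+=0$, because the height is positive definite. Otherwise take $(\phi,\phi')=(\phi_+,\phi_-)$, which gives $P^\pm\neq0$. The remaining assertions then follow from \cite[Thm.~3.2]{Nek}, since $E$ has no CM.
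\end{proof}

\subsection{The $p$-adic Waldspurger formula}\label{ss:lzz}

Identify $B_\pp$ with $M_2(\Q_p)$ so that $K_\pp$ is diagonal, as in \cite[\S1.4]{LZZ}. If $U_\pp=\mathrm{GL}_2(\Z_p)$ and $U$ is small enough away from $p$, then $X_U$ has a smooth projective model $\mathcal X_U$ over $\cO_{F_\pp}=\Z_p$. The transition maps between these models are \'etale \cite{Carayol}.

Liu, Zhang and Zhang define cotangent vectors $\omega_+$ at $y$ and $\omega_-$ at $\bar y$, which they denote by $\omega_{\psi\pm}$. They are values of the global Lubin--Tate differential \cite[\S2.3]{LZZ}. As $F_\pp=\Q_p$, this is the logarithmic differential of the Serre--Tate coordinate, and it generates $\Omega^1$ on the Igusa tower. We use only the following consequence:
\begin{equation}\label{eq:gen}
\text{$\omega_+$ and $\omega_-$ generate the $\cO_{\C_p}$-modules $y^*\Omega^1_{\mathcal X_U}$ and $\bar y^*\Omega^1_{\mathcal X_U}$.}
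\end{equation}
Put
\[
\kappa=\frac{\mu(y)}{\omega_+\otimes\fc^*\omega_-}\in\C^\times.
\]
Let $\Theta$ be the Shimura--Maass operator, $\Theta(h\,dz^{k})=\bigl(\frac{\partial h}{\partial z}+\frac{2k\,h}{z-\bar z}\bigr)dz^{k+1}$. We take $\fc:Y^+\to Y^-$ as the abstract conjugation of \cite[\S1.2]{LZZ}. Their period ratio in weight $m\geq1$ is then the number $\Per(m)$ such that
\begin{equation}\label{eq:per}
\Per(m)\,(\phi,\phi')=\kappa^m\int_{X(\C)}\frac{\Theta^{m-1}\phi^*\omega_E\otimes\fc^*\Theta^{m-1}\phi'^*\omega_E}{\mu^m}\,dx
\qquad(\phi,\phi'\in\mathcal M).
\end{equation}

Let $\vartheta$ be the ratio of the Tamagawa measure on $\mathbf A_K^\times/\mathbf A_F^\times$ to the product of the local measures of \S\ref{ss:heegner}. Both give a rational volume to the quotient by $K^\times$, so $\vartheta\in\Q^\times$.

\begin{thm}[Theorems 1.6 and 1.8 in {\cite{LZZ}}]\label{thm:lzz}
There is a locally analytic function $\cW$ on $M\Z_p$ with the following properties.
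\begin{enumerate}
\item For all positive $m\in M\Z$,
\[
\cW(m)=\frac{\vartheta\,\zeta_F(2)}{8\,L(1,\eta)\,L(1,\Pi,\Ad)}\cdot\Per(m)\cdot e(m)^2\cdot L(E/K,\chi_m,1).
\]
\item $\displaystyle\cW(0)=e(0)^2\cdot\frac{\log_E(P^+)\log_E(P^-)}{Q(\phi_+,\phi_-)}$.
\end{enumerate}
\end{thm}

Here $\cW(m)$ is the value of their rigid analytic function at the avatar of $\chi_m^{-1}$. By Lemma \ref{lem:chars}(1), this character has weight $m$ in their sense. By Lemma \ref{lem:chars}(2), it satisfies the same root number conditions at the finite places as $\chi$. Their factor at $\pp$ is
\[
\epsilon\bigl(\tfrac12,\Pi_\pp\otimes\chi_{m,\bar{\mathfrak P}}^{-1}\bigr)\,L\bigl(\tfrac12,\Pi_\pp\otimes\chi_{m,\bar{\mathfrak P}}^{-1}\bigr)^{-2}.
\]
Everything is unramified at $\pp$, so this equals $e(m)^2$ by Lemma \ref{lem:chars}(3). Finally, $\chi_m^{-1}=\chi_m^c$ has the same $L$-function as $\chi_m$.

\begin{rmk}
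The function of \cite{LZZ} is a product of toric periods divided by local integrals. So the constant in (1) is the constant of Waldspurger's formula for the measures fixed above. In \cite{LZZ} the ratio $\vartheta$ is written in terms of $L(1,\eta)$, which is why that value appears squared there. The closed form printed in \S1.4 of the arXiv version is off by an elementary constant that includes a power of $\pi$. Since such constants matter here, we keep the ratio itself.
\end{rmk}

\section{The period relation}\label{sec:period}

In this section we compare $\kappa$ with $\Omega_1$ and $\Omega_2$. We realise the component of the Shimura curve through $y$ as a moduli space of abelian fourfolds. The fibre at $y$ is then isogenous to $\mathsf E_1^2\times\mathsf E_2^2$.

\subsection{A unitary model}\label{ss:unitary}

Write $B=K\oplus jK$, with $jx=\bar xj$ for $x\in K$ and $j^2=b\in F^\times$. We may multiply $j$ by any element of $K^\times$, and both primes of $F$ above $p$ split in $K$. By weak approximation we may therefore assume that $b\in\cO_F$ is prime to $p$ and that $j\in\mathrm{GL}_2(\Z_p)$ in $B_\pp$. Then $\cO_B=\cO_K\oplus j\cO_K$ is an order that is maximal above $p$, and its completion at $\pp$ is $M_2(\Z_p)$.

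Let $n\geq3$ be a sufficiently divisible integer prime to $p$, and put
\[
\Gamma=\{x\in\cO_B:\ \Nrd x=1,\ x\equiv1\bmod n\},\qquad Z=\Gamma\backslash\mathfrak H,
\]
where $\mathfrak H$ is the half-plane containing $z_0$. The group $\Gamma$ is torsion-free and cocompact, so $Z$ has genus at least $2$.

By Chevalley's theorem \cite{Chev} there is an integer $n'$ prime to $p$ such that every unit of $F$ congruent to $1$ modulo $n'$ is the square of a unit congruent to $1$ modulo $n$. Put
\[
U=\{x\in\widehat\cO_B^\times:\ x\equiv1\bmod n,\ \Nrd x\equiv1\bmod n'\}.
\]
Then $\Gamma\subset B^\times\cap U\subset\cO_F^\times\Gamma$. Hence $Z$ is the component of $X_U(\C)$ that contains $y$.

For an abelian scheme $\mathcal A$ over an $R$-scheme with an action of $\cO_K$, and for $\sigma\in\Gal(K/\Q)$, let $\underline\omega_\sigma\subset\mathcal H_\sigma$ be the parts of the Hodge bundle and of $H^1_{\rm dR}$ on which $\cO_K$ acts through $\sigma$.

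\begin{lem}\label{lem:model}
There is a smooth projective curve $\mathcal Z$ over $R$ with $\mathcal Z(\C)=Z$ and $y\in\mathcal Z(R)$. It carries an abelian scheme $\mathcal A$ of dimension $4$, with an action of $\cO_K$ and a polarisation of degree prime to $p$, such that:
\begin{enumerate}
\item $\underline\omega_1$ and $\underline\omega_c$ are line bundles, and $\KS(a\otimes a')=\langle\nabla a,a'\rangle_{\rm dR}$ defines an isomorphism $\underline\omega_1\otimes\underline\omega_c\simeq\Omega^1_{\mathcal Z/R}$;
\item $\mathcal A_y=A_1\times A_2$ as a polarised abelian scheme with $\cO_K$-action. Up to interchanging $K_1$ and $K_2$, the CM types of $A_1$ and $A_2$ are $\{1,\tau_1\}$ and $\{c,c\tau_2\}$, and $A_i$ is related to $\mathsf E_i^2$ by an isogeny of degree prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $B$ as a $K$-vector space by right multiplication. The reduced norm
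\[
\Nrd(x+jx')=x\bar x-b\,x'\bar x'
\]
comes from a hermitian form $h$. It has signature $(1,1)$ at the place $F\subset\R$ and $(2,0)$ at the other real place. Its special unitary group is the group of elements of $B$ of reduced norm $1$, acting on the left. Let $\delta=\pm\sqrt{D_1}$. The lattice $\cO_B$ is self-dual at $p$ for the alternating form $\operatorname{Tr}_{K/\Q}(\delta h)$. We obtain a PEL datum that is unramified at $p$. Its symmetric domain is a disc, and we choose the sign of $\delta$ so that the equivariant identification of this disc with $\mathfrak H$ is holomorphic.

The moduli scheme of principal level $n$ is smooth and quasi-projective over $R$ \cite[\S5]{Kott}. It is also proper. Indeed, $\cO_K$ acts on the toric part of any semi-abelian degeneration. If that part were non-zero, every embedding of $K$ would occur in the Lie algebra, and the signature $(2,0)$ forbids this.

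Consider a unitary similitude with positive multiplier that preserves $\cO_B$ and is trivial modulo $n$. Its multiplier is $1$. Its determinant is a unit of $K$ of relative norm $1$, hence a root of unity, and it is congruent to $1$ modulo $n$. So the determinant is $1$, and these similitudes form exactly the group $\Gamma$. Thus $Z$ is the set of complex points of a component $\mathcal Z$ of the moduli scheme. Assertion (1) is the Kodaira--Spencer isomorphism \cite[Prop.~2.3.5.2]{Lan}; the definite place contributes nothing to it.

The point $z_0$ is fixed by the elements of $K$ of relative norm $1$. So it corresponds to the orthogonal decomposition $\cO_B=\cO_K\oplus j\cO_K$, and $\mathcal A_y$ is a product of two abelian surfaces with CM by $\cO_K$. In particular $y$ is algebraic, and it extends to an $R$-point by properness. By the signature condition, one of the two CM types contains $1$, the other contains $c$, and they have their remaining element in common. After interchanging the indices we may assume that this element is $\tau_1=c\tau_2$. The type $\{1,\tau_1\}$ is induced from $K_1$, and $\{c,c\tau_2\}$ is induced from $K_2$. Finally, $\cO_K$ contains a free $\cO_{K_i}$-module of rank $2$ with index prime to $p$. This gives the isogenies over $\overline\Q$, and they extend over $R$.
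\end{proof}

\subsection{The norm of an integral differential}

For a cotangent vector $\nu$ of $Z$, put $\|\nu\|^2=\nu\otimes\bar\nu/\mu$.

\begin{lem}\label{lem:norm}
If $\nu$ generates the $R$-module $y^*\Omega^1_{\mathcal Z/R}$, then $\|\nu\|^2\in R^\times\cdot(\Omega_1\Omega_2/\pi)^2$.
\end{lem}

\begin{proof}
Since $R^\times$ is stable under $c$, it is enough to treat one generator. Take $\nu=\KS(a\otimes a')$, where $a$ and $a'$ generate $y^*\underline\omega_1$ and $y^*\underline\omega_c$. Let $\langle\,,\rangle_{\rm B}$ be the pairing on Betti cohomology given by the polarisation. Then $\langle\,,\rangle_{\rm dR}=\pm(2\pi\sqrt{-1})^{-1}\langle\,,\rangle_{\rm B}$. We claim that
\begin{equation}\label{eq:ksnorm}
\|\nu\|^2=\frac{|\langle a,\bar a\rangle_{\rm B}|\cdot|\langle a',\bar a'\rangle_{\rm B}|}{16\pi^2}.
\end{equation}
Both sides scale in the same way with $a$ and $a'$, so we may check this on any non-zero complex vectors. Choose flat sections $e_+,e_-$ of $\mathcal H_1$ over $\mathfrak H$ such that $e_+$ spans $\underline\omega_1$ at $z_0$ and
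\[
\langle e_+,\bar e_-\rangle_{\rm B}=0,\qquad \langle e_+,\bar e_+\rangle_{\rm B}=-\langle e_-,\bar e_-\rangle_{\rm B}=\pm\sqrt{-1}.
\]
There is a disc coordinate $w$ centred at $z_0$ such that $\underline\omega_1$ is spanned by $e_++we_-$. Its annihilator $\underline\omega_c$ is spanned by $\bar e_-+w\bar e_+$. For these two sections, $\KS$ takes the value $\pm dw/2\pi$. At $w=0$ we have $\mu=4\,dw\otimes d\bar w$, and \eqref{eq:ksnorm} follows.

By Lemma \ref{lem:model}(2), $a$ is a differential on $A_1$ and $a'$ is a differential on $A_2$. We have
\[
H^0(A_i,\Omega^1_{A_i/R})=\Omega_i\cdot\bigl(H^{1,0}(A_i(\C))\cap H^1(A_i(\C),R)\bigr).
\]
Indeed, this holds for $\mathsf E_i$ by the definition of $\Omega_i$, and it is preserved by products and by isogenies of degree prime to $p$. Since $p$ is unramified in $K$, the module $H^1(A_1(\C),R)$ is the direct sum of four $\cO_K$-eigenlines. So $a=\Omega_1e_0$, where $e_0$ generates one of these lines. Then $\bar e_0$ generates the conjugate line. The Betti pairing is perfect over $R$, and it pairs each line only with its conjugate. Hence $\langle e_0,\bar e_0\rangle_{\rm B}\in R^\times$. This number is purely imaginary, so its absolute value is also in $R^\times$.

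Thus $|\langle a,\bar a\rangle_{\rm B}|\in R^\times\Omega_1\bar\Omega_1$, and in the same way $|\langle a',\bar a'\rangle_{\rm B}|\in R^\times\Omega_2\bar\Omega_2$. The lemma now follows from \eqref{eq:ksnorm} and \eqref{eq:conjOmega}.
\end{proof}

\begin{prop}\label{prop:period}
The number $\kappa\cdot(\Omega_1\Omega_2/\pi)^2$ is a $p$-adic unit.
\end{prop}

\begin{proof}
View $Z$ as a curve over $\C=\C_p$. It has two smooth projective models over $\cO_{\C_p}$. One is the base change of $\mathcal Z$, and the other is a component of the base change of $\mathcal X_U$. In genus at least $2$ the scheme of isomorphisms between two smooth projective curves is finite over the base \cite[Thm.~1.11]{DM}. So the identity of $Z$ extends to an isomorphism of the two models. By \eqref{eq:gen}, $\omega_+$ is a $p$-adic unit times the vector $\nu$ of Lemma \ref{lem:norm}.

The antiholomorphic map $\fc$ identifies the component of $X_U(\C)$ through $\bar y$ with the complex conjugate of the curve $Z$. That curve has the smooth model $\mathcal Z\otimes_{R,c}R$. Its cotangent module at $\bar y$ is generated by the conjugate $\nu^c$ of $\nu$, and $\fc^*\nu^c=\bar\nu$. By the same argument, $\omega_-$ is a $p$-adic unit times $\nu^c$. Hence $\kappa\,\|\nu\|^2$ is a $p$-adic unit, and we conclude by Lemma \ref{lem:norm}.
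\end{proof}

\section{Triple product $p$-adic $L$-function}

We now express the denominator and the numerator of \eqref{eq:Lalg} through $\cK_i$ and $\cW$. The rational constants $r_0,r_1,r_2$ below depend only on $E$, $\psi_1$ and $\psi_2$.

\subsection{The adjoint values}

\begin{prop}\label{prop:adjoint}
There is $r_i\in\Q^\times$ such that, for all positive $m\in M\Z$,
\[
\cK_i(m)=r_i\,\bigl(4\pi^2v_i/\Omega_i^2\bigr)^m\,\ead(\alpha_{i,m},\beta_{i,m})\,\Lambda(\Ad g_{i,m}).
\]
\end{prop}

\begin{proof}
The character $\xi_{i,m}$ is trivial on $\mathbf A_\Q^\times$. Its conductor is therefore generated by a positive integer $n_i$, which does not depend on $m$. Its root number is $1$, by the theorem of Fr\"ohlich and Queyrut \cite[Thm.~3.2]{Del}. Since $\xi_{i,m}^{-1}=\xi_{i,m}^c$, the functional equation reads
\[
\Gamma_\C(m)\,L(\xi_{i,m}^{-1},0)=n_i|D_i|^{1/2}\,\Gamma_\C(m+1)\,L(\xi_{i,m},1).
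\]
The class number formula gives $\Gamma_\R(2)L(\varepsilon_i,1)=2h_i/(w_i|D_i|^{1/2})$. By Lemma \ref{lem:chars}(4),
\[
\Lambda(\Ad g_{i,m})=\frac{4h_i}{w_in_i|D_i|}\,(2\pi)^{-m}(m-1)!\,L(\xi_{i,m}^{-1},0).
\]
Comparing with Theorem \ref{thm:katz}(1) gives the result, with $r_i=w_in_i|D_i|/4h_i$.
\end{proof}

\subsection{The central values}

\begin{lem}\label{lem:per}
For $m\geq1$ we have $\Per(m)=4^{1-m}\,m!\,(m-1)!\,\kappa^m\,\Omega_E/\pi$.
\end{lem}

\begin{proof}
Take $\phi'=\phi\neq0$ in \eqref{eq:per}, and write $\phi^*\omega_E=h\,dz$ on each component. Let $\mathsf R=2\sqrt{-1}\,\partial_z+k/\operatorname{Im}z$ be the raising operator in weight $k$. Then
\[
\Theta^{m-1}(h\,dz)=(2\sqrt{-1})^{1-m}\,(\mathsf R^{m-1}h)\,dz^m.
\]
Since $\fc$ is an antiholomorphic isometry, the integral in \eqref{eq:per} is $4^{1-m}\|\mathsf R^{m-1}h\|^2$, where the norm is the Petersson norm for $dx$. The adjoint of $\mathsf R$ is $\mathsf R^*=2\sqrt{-1}\,(\operatorname{Im}z)^2\partial_{\bar z}$. For $h$ holomorphic of weight $2$ one has $\mathsf R^*\mathsf R^lh=l(l+1)\,\mathsf R^{l-1}h$. Hence $\|\mathsf R^{m-1}h\|^2=m!\,(m-1)!\,\|h\|^2$. Finally, $\|h\|^2=(\phi,\phi)\,\Omega_E/\pi$ by \eqref{eq:pairing}.
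\end{proof}

\begin{prop}\label{prop:central}
There is $r_0\in\Q^\times$ such that, for all positive $m\in M\Z$,
\[
\cW(m)=r_0\,(\pi^2\kappa)^m\,e(m)^2\,\frac{\Lambda(m)}{\Lambda(\Ad f)}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:chars}(4) and the definitions,
\[
\Lambda(m)=2\pi^{-3}(2\pi)^{-2m}\,m!\,(m-1)!\,L(E/K,\chi_m,1),\qquad
\Lambda(\Ad f)=\frac{L(\Ad f,1)}{2\pi^3}.
\]
We also have $L(1,\Pi,\Ad)=L(\Ad f,1)\,L(\Ad f\otimes\varepsilon_F,1)$, and this is non-zero because $\Pi$ is cuspidal. Substituting these formulas and Lemma \ref{lem:per} into Theorem \ref{thm:lzz}(1) gives the stated identity with
\[
r_0=\frac{\vartheta}{8}\cdot\frac{\zeta_F(2)}{\pi^2L(1,\eta)}\cdot\frac{\pi\,\Omega_E}{L(\Ad f\otimes\varepsilon_F,1)}.
\]
The first factor is rational. So is the second, because $F=\Q(\sqrt{D_1D_2})$ and
\[
\zeta_F(2)\in\pi^4\sqrt{D_1D_2}\;\Q^\times,\qquad
L(1,\eta)=L(\varepsilon_1,1)L(\varepsilon_2,1)\in\pi^2\sqrt{D_1D_2}\;\Q^\times.
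\]
For the third factor, $\varepsilon_F$ is an even quadratic character. Sturm's rationality theorem for the symmetric square \cite{St1,St2} therefore gives $L(\Ad f\otimes\varepsilon_F,1)\in\pi^3\|f\|^2\,\Q$, where $\|f\|^2$ is the integral of $|f|^2$ for Lebesgue measure over a fundamental domain. The modular parametrisation gives $\pi^2\|f\|^2\in\Omega_E\,\Q^\times$. So the third factor is rational as well.
\end{proof}

\subsection{The factorisation}

Put
\[
r=\frac{r_1r_2}{r_0}\in\Q^\times,\qquad \gamma=\frac{16\,v_1v_2\,\pi^2}{\kappa\,\Omega_1^2\,\Omega_2^2}.
\]

\begin{thm}\label{thm:factor}
The number $\gamma$ is a $p$-adic unit. After replacing $M$ by a multiple, the formula
\begin{equation}\label{eq:factor}
\Lbal(m)=r\,\gamma^m\cdot\frac{e'(m)^2}{\ead(\alpha,\beta)}\cdot\frac{\cW(m)}{\cK_1(m)\,\cK_2(m)}
\end{equation}
defines a locally analytic function on $M\Z_p$. It is the only continuous function on $M\Z_p$ that equals $\Lalg(m)$ at all positive $m\in M\Z$.
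\end{thm}

\begin{proof}
The first assertion is Proposition \ref{prop:period}. Every $p$-adic unit has a power in $1+p\cO_{\C_p}$. So we may enlarge $M$ until $m\mapsto\gamma^m$ extends to an analytic function on $M\Z_p$, with value $1$ at $m=0$. By Lemma \ref{lem:logs} we have $\cK_i(0)\neq0$, so we may also assume that $\cK_1\cK_2$ has no zero on $M\Z_p$. By \eqref{eq:roots} and $\alpha\beta=p$,
\[
e'(m)=\Bigl(1-\frac{\alpha_1\beta_2}{\alpha}\cdot\frac{t_1(m)}{t_2(m)}\Bigr)\Bigl(1-\frac{\beta_1\alpha_2}{\alpha}\cdot\frac{t_2(m)}{t_1(m)}\Bigr).
\]
This is analytic on $M\Z_p$, and at $m=0$ it is the number $e'(0)$ of the introduction. Hence \eqref{eq:factor} is locally analytic. For positive $m\in M\Z$, Propositions \ref{prop:adjoint} and \ref{prop:central} turn its right-hand side into \eqref{eq:Lalg}. These integers are dense in $M\Z_p$, which gives uniqueness.
\end{proof}

\section{Arithmetic applications}

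\subsection{On the Elliptic Stark Conjecture}

\begin{thm}\label{thm:stark}
If $L'(E,\varrho,1)=0$, then $\Lbal(0)=0$. If $L'(E,\varrho,1)\neq0$, then $(E(H)\otimes L)^\chi$ is a line. For any generator $P$ there is $C\in L^\times$, independent of $p$ and of $\C\simeq\C_p$, such that
\[
\Lbal(0)=C\cdot\cE_p(0)\cdot\frac{\log_E(P)^2}{\log_p(u_1)\,\log_p(u_2)}.
\]
\end{thm}

\begin{proof}
Put $m=0$ in \eqref{eq:factor}, and apply Theorems \ref{thm:katz}(2) and \ref{thm:lzz}(2). This gives
\[
\Lbal(0)=\frac{r}{Q(\phi_+,\phi_-)}\cdot\cE_p(0)\cdot\frac{\log_E(P^+)\,\log_E(P^-)}{\log_p(u_1^{\rm ell})\,\log_p(u_2^{\rm ell})}.
\]
If $L'(E,\varrho,1)=0$, then $P^+=0$ by Theorem \ref{thm:gzk}. Otherwise the same theorem shows that the eigenspace is a line, and that $P^\pm=a_\pm P$ with $a_\pm\in L^\times$. Write $u_i^{\rm ell}=b_iu_i$ with $b_i\in L^\times$. The formula then holds with
\[
C=\frac{r\,a_+a_-}{b_1b_2\,Q(\phi_+,\phi_-)}.
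\]
Every term of this expression lies in $L^\times$ and was defined without reference to $p$.
\end{proof}

The square-root $p$-adic $L$-functions of \cite{Hsieh,DH} depend on test vectors. When the periods are taken to be Petersson norms, these choices enter the interpolation formula through local factors at the bad primes. The following statement applies to any such normalisation.

\begin{cor}\label{cor:sqrt}
Let $\mathscr L_p$ be a continuous function on a neighbourhood of $0$ in $M\Z_p$. Suppose that $\mathscr L_p(m)^2=d(m)\,\Lalg(m)$ for the positive $m\in M\Z$ in this neighbourhood, where $d(m)$ tends to a non-zero algebraic number $d_0$ as $m\to0$. If $L'(E,\varrho,1)=0$, then $\mathscr L_p(0)=0$. Otherwise, for suitable square roots,
\[
\mathscr L_p(0)=\bigl(d_0\,C\,\cE_p(0)\bigr)^{1/2}\cdot\frac{\log_E(P)}{\log_p(u_1)^{1/2}\,\log_p(u_2)^{1/2}}.
\]
\end{cor}

\begin{proof}
By continuity, $\mathscr L_p(0)^2=d_0\,\Lbal(0)$. Now apply Theorem \ref{thm:stark}.
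\end{proof}

\subsection{On the Birch and Swinnerton-Dyer conjecture in rank $1$}

\begin{thm}\label{thm:bsd}
We have $\Lbal(0)\neq0$ if and only if $\operatorname{ord}_{s=1}L(E,\varrho,s)=1$. When this holds:
\begin{enumerate}
\item $\dim_L\Hom_{G_\Q}(\varrho,E(H)\otimes L)=1$;
\item the $\chi$-part of the Tate--Shafarevich group of $E$ over the field cut out by $\chi$ is finite;
\item $L(f\times g_{1,m}\times g_{2,m},m+1)\neq0$ for every positive $m\in M\Z$ that is $p$-adically close enough to $0$.
\end{enumerate}
\end{thm}

\begin{proof}
The numbers $\alpha_i$ and $\beta_i$ are distinct roots of unity. The numbers $\alpha$ and $\beta$ are distinct and have complex absolute value $p^{1/2}$. So no factor of $\cE_p(0)$ vanishes. The equivalence follows from Theorem \ref{thm:stark} and Lemma \ref{lem:logs}. Assertions (1) and (2) then follow from Theorem \ref{thm:gzk} and Frobenius reciprocity. Assertion (3) follows from the continuity of $\Lbal$.
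\end{proof}

\begin{rmk}\label{rmk:rank}
It follows that $\Lbal(0)=0$ whenever the algebraic rank in (1) is different from $1$. If the algebraic rank is $1$, the formula of Theorem \ref{thm:stark} holds with some $C\in L$. This constant is non-zero exactly when the analytic rank is $1$ too, as the conjecture of Birch and Swinnerton-Dyer predicts. We do not prove that implication.
\end{rmk}

\subsection{An example}\label{ss:example}

We check that the hypotheses can be met with $\varrho$ irreducible. Let $E=X_0(11)$, $K_1=\Q(\sqrt{-67})$ and $K_2=\Q(\sqrt{-163})$. Both fields have class number one, and $11$ is inert in both. Identify the two residue fields at $11$ with $\mathbf F_{121}$, and let $\varphi$ be a faithful character of $\mathbf F_{121}^\times$. Put
\[
\psi_1((x))=\Bigl(\frac{x\bmod\sqrt{-67}}{67}\Bigr)\varphi(x),\qquad
\psi_2((x))=\Bigl(\frac{x\bmod\sqrt{-163}}{163}\Bigr)\varphi(x)^{-1}.
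\]
These are well defined, since each factor takes the value $-1$ at $x=-1$. The determinants of $\varrho_1$ and $\varrho_2$ are the restrictions of $\varphi$ and $\varphi^{-1}$ to $\mathbf F_{11}^\times$, so their product is trivial.

The prime $11$ splits in $F$, and its two factors are inert in $K$. On the units at one of them $\chi$ is trivial. At the other it is $\varphi^{\pm10}$, which has order $12$. The automorphisms $\tau_1$ and $\tau_2$ interchange these two primes, and $\chi^c=\chi^{-1}\neq\chi$. So the four conjugates of $\chi$ are distinct, and $\varrho$ is irreducible. By the criterion of Tunnell and Saito, $\mathbb B$ is ramified exactly at the two real places and at the prime above $11$ where $\chi$ is unramified. The sign is therefore $-1$.

Finally, take $p=47$. It is the norm of $(11+\sqrt{-67})/2$ and of $(5+\sqrt{-163})/2$, so it splits completely in $K$. Neither element is congruent to its conjugate modulo $11$, so $\alpha_i\neq\beta_i$. Since $E$ has a rational point of order $5$, we have $a_{47}(E)\equiv48\not\equiv0\pmod5$. So $a_{47}(E)\neq0$, and $E$ is ordinary at $47$.

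\end{document}
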